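\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Large deviations for the $N$-BBM]{Sharp large deviation asymptotics for branching Brownian motion with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

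\begin{abstract}
We consider branching Brownian motion in which the leftmost particle is removed whenever the population exceeds $N$. For $v>\sqrt2$, the probability of finding a particle beyond $vt$ at time $t$ decays at an exponential rate $\psi_N(v)$. Derrida and Shi conjectured that $\psi_N(v)$ exceeds the rate $v^2/2-1$ of the system without selection by $N^{1-v^2/2+o(1)}$; only the upper bound was known. We prove the conjecture, and show that the excess is asymptotic to $C(v)(N\sqrt{\log N})^{1-v^2/2}$, with an explicit constant. This follows from a uniform-in-time estimate on exponential moments. We adapt the approach of Cardaliaguet, Cirant, Jackson and Souganidis to Fleming-Viot systems: a mean field solution is inserted into the backward Kolmogorov equation of the particle system, and the resulting error is controlled by barrier functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
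\tableofcontents

\section{Introduction}

The subject of this paper is the $N$-particle branching Brownian motion, or $N$-BBM, a standard model for a population of bounded size under selection and for a noisy front of Fisher-KPP type. Selection slows the front by an amount of order $(\log N)^{-2}$. Derrida and Shi \cite{DS} asked how it affects the probability that the front moves abnormally fast. They bounded the effect by a power of $N$, and conjectured the true exponent.

We prove their conjecture and determine the exact asymptotics, including a logarithmic factor and the constant. We also find the time scale on which selection begins to affect the upper tail.

\subsection{The $N$-particle branching Brownian motion}

Fix $N\ge2$. The $N$-BBM $(\bX_t)_{t\ge0}$ starts from one particle at the origin, unless we say otherwise, and follows three rules:
\begin{enumerate}
\item The particles move on $\R$ as independent standard Brownian motions.
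\item Each particle splits into two at rate $1$.
\item If a splitting brings the number of particles to $N+1$, the leftmost one is removed.
\end{enumerate}
Dropping the third rule gives ordinary branching Brownian motion. We denote it by $\bB_t$ and call it the free system. It is classical \cite{CR} that $\P(\max\bB_t\ge vt)$ decays at the rate $v^2/2-1$ when $v>\sqrt2$. For the $N$-BBM, the rate
\begin{equation}\label{def.psi}
\psi_N(v)=-\lim_{t\to\infty}\frac1t\log\P\big(\max\bX_t\ge vt\big)
\end{equation}
exists by superadditivity, and is at least as large.

Derrida and Shi \cite{DS} proved polynomial upper bounds on the difference of the two rates. Together with the theorem of A\"id\'ekon, Hu and Shi \cite{AHS} on level sets of the free system, their argument gives
\begin{equation}\label{DSbound}
\limsup_{N\to\infty}\frac{\log\big(\psi_N(v)-(v^2/2-1)\big)}{\log N}\le-\Big(\frac{v^2}2-1\Big),\qquad v>\sqrt2.
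\end{equation}
They conjectured that this bound is an equality; see also the introduction of \cite{AHS}.

\subsection{Our perspective and main results}

Given $\lambda>\sqrt2$, set
\begin{equation}\label{def.params}
p=\frac{\lambda^2}2>1,\qquad a=\frac2\lambda=\frac\lambda p,\qquad c=\frac{\lambda+a}2.
\end{equation}
Thus $a<\sqrt2<c<\lambda$, and $a,\lambda$ are the two roots of $1+r^2/2=cr$. For a configuration $\bx=(x^1,\dots,x^n)$, we write $\langle\bx,f\rangle=\sum_if(x^i)$. Instead of estimating probabilities directly, we study
\[
V^N(t,\bx)=\E_{\bx}\big[W(\bX_t)\big],\qquad W(\bx)=\langle\bx,e^{\lambda\,\cdot}\rangle.
\]
This function solves the backward Kolmogorov equation $\partial_tV^N=\cL V^N$, where
\[
\cL F(\bx)=\frac12\sum_i\partial_{x^ix^i}F(\bx)+\sum_i\big(F(\bx^{+i})-F(\bx)\big).
\]
Here $\bx^{+i}$ is obtained by duplicating $x^i$ and then, if $n=N$, deleting the leftmost point. Without selection, the solution would be $U^N(t,\bx)=e^{c\lambda t}W(\bx)$.

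To state the results, let $M$ be the almost sure limit of the additive martingale $M_t=e^{-cat}\langle\bB_t,e^{a\,\cdot}\rangle$, and let $M'$ be an independent copy of $M$. Define
\begin{equation}\label{def.kappa}
\begin{gathered}
K(\lambda)=\E\big[(M+M')^p-M^p-(M')^p\big],\\
\kappa_N(\lambda)=\frac{K(\lambda)}{\sqrt p}\bigg(\frac{(p-1)^{3/2}}{2\sqrt\pi\,p}\bigg)^{p-1}\big(N\sqrt{\log N}\big)^{1-p}.
\end{gathered}
\end{equation}
The function $K$ is positive, finite and continuous (Remark \ref{rmk.K}).

\begin{thm}\label{thm.rate}
For every $v>\sqrt2$,
\[
\psi_N(v)=\frac{v^2}2-1+\big(1+o(1)\big)\kappa_N(v)\qquad\text{as }N\to\infty.
\]
In particular, the limit in \eqref{DSbound} exists and equality holds.
\end{thm}

\begin{rmk}
For $v=2$ we have $p=2$ and $K=2(\E M)^2=2$, so
\[
\psi_N(2)=1+\frac{1+o(1)}{2\sqrt{2\pi}\,N\sqrt{\log N}}.
\]
\end{rmk}

Theorem \ref{thm.rate} is derived from the following comparison of $V^N$ with $U^N$.

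\begin{thm}\label{thm.uniform}
For every compact set $I\subset(\sqrt2,\infty)$ there are numbers $\delta_N\to0$ such that, for all $\lambda\in I$ and $t\ge0$,
\[
(1-\delta_N)e^{-(1+\delta_N)\kappa_N(\lambda)t}\le e^{-(1+\lambda^2/2)t}\,\E\langle\bX_t,e^{\lambda\,\cdot}\rangle\le(1+\delta_N)e^{-(1-\delta_N)\kappa_N(\lambda)t}.
\]
\end{thm}

Since this estimate holds at all times, it also gives information beyond the logarithmic scale.

\begin{cor}\label{cor.ratio}
Let $v>\sqrt2$, and let $t=t(N)$ satisfy $\kappa_N(v)\,t\to\tau\in(0,\infty)$. Then
\[
\lim_{N\to\infty}\frac{\P(\max\bX_t\ge vt)}{\P(\max\bB_t\ge vt)}=e^{-\tau}.
\]
\end{cor}

\begin{rmk}
Two other models are considered in \cite{DS}: the $L$-BBM and a coalescing branching random walk. We do not treat them, nor do we treat velocities $v\le\sqrt2$.
\end{rmk}

\subsection{Related literature}

The study of fronts with finitely many particles goes back to Brunet and Derrida \cite{BD}. Their prediction for the typical speed was proved by B\'erard and Gou\'er\'e \cite{BG} for branching random walks with selection, and by Mueller, Mytnik and Quastel \cite{MMQ} for the noisy Fisher-KPP equation. Maillard \cite{Mai} described the fluctuations of the $N$-BBM on the time scale $\log^3N$. The hydrodynamic limit is a free boundary problem \cite{DFPS,BBP}; see \cite{Mer,AMS} for recent variants. These works concern typical behavior. To our knowledge, \eqref{DSbound} is the best previous result on $\psi_N(v)$ for $v>\sqrt2$, and no matching lower bound was known.

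For the free system, we use ideas from the local limit theorem of Biggins \cite{Big}, and from Goldie's implicit renewal theory \cite{Gol}, which Liu \cite{Liu} applied to the tails of additive martingales. Up to normalization, $K$ is Goldie's constant for $M$. Precise large deviations for the level sets of the free system were obtained by Chen, de Raph\'elis and Ma \cite{CRM}. We prove directly the estimates on the free system that we need.

Our method comes from the work of Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} on the Fleming-Viot system, which builds on weak propagation of chaos \cite{CST,DT}. They project a solution of the mean field equation onto the particle system, compute the defect in the Kolmogorov equation, and absorb it with barrier functions. Their estimate has an additive error of order $1/N$. Here the defect changes an exponential growth rate, and we have to evaluate it from both sides with the same constant.

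\subsection{Proof strategy}

Let $\ell(\bx)=\min\bx$ if $\bx$ has $N$ points, and $\ell(\bx)=-\infty$ otherwise. With the convention $f(-\infty)=0$,
\begin{equation}\label{gen.linear}
\cL\langle\bx,f\rangle=\big\langle\bx,\tfrac12f''+f\big\rangle-Nf\big(\ell(\bx)\big).
\end{equation}
The function $U^N$ is the restriction to configurations of $U(t,m)=e^{c\lambda t}\int e^{\lambda x}m(dx)$, which solves the transport equation with characteristics $\partial_tm=\frac12m''+m$. By \eqref{gen.linear}, its defect is $(\partial_t-\cL)U^N=Ne^{c\lambda t}e^{\lambda\ell}$. Duhamel's formula therefore gives
\begin{equation}\label{duhamel}
e^{-c\lambda t}\big(U^N-V^N\big)(t,\bx)=\int_0^tH(s,\bx)\,ds,\qquad H(t,\bx):=Ne^{-c\lambda t}\,\E_{\bx}\big[e^{\lambda\ell(\bX_t)}\big].
\end{equation}
Our goal is to show that $H\approx\kappa_NW$ after a time $\log^2N$, in an averaged sense for the lower bound, and for \emph{every} initial configuration. The Markov property then turns \eqref{duhamel} into differential inequalities which hold for all times.

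The following picture explains the estimates, but is not used in the proofs. The particles that carry $\E W$ move at speed $\lambda$. One of them is removed when it slows down to speed $a$, for a time close to $\frac p{p-1}\log N$, and is overtaken by $N$ of its relatives. At that moment the density at distance $z$ from the edge is proportional to $e^{-az}-e^{-\lambda z}$, which is a traveling wave of speed $c$. In the free system it would be proportional to $e^{-az}$.

Accordingly, we first compute the analogue of $H$ for the free system, and then pass to the $N$-BBM with two barriers. The upper barrier is a supersolution of the Kolmogorov equation which is flat where the traveling wave removes particles. This plays the role of the boundary condition on $\delta U/\delta m$ in \cite{CCJS}. The lower barrier bounds the contribution of a removed particle by an affine function of $e^{\lambda\ell}$, tangent along the traveling wave. Both produce the factor $(1-1/p)^p$.

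\subsection{Outline of the paper}

Section \ref{sec.prelim} contains notation and basic tools. Section \ref{sec.free} treats the free system, and Section \ref{sec.barriers} constructs the barriers. The main results are proved in Section \ref{sec.conv}. The appendix contains moment estimates for the free system.

\section{Preliminaries and notation}\label{sec.prelim}

\subsection{Conventions}

Configurations are finite non-empty multisets of real numbers, and $\cS_N$ is the set of those with at most $N$ points. We write $\P_{\bx}$ for the law of either system started from $\bx$, and omit the subscript when $\bx=\{0\}$. The centered Gaussian density of variance $t$ is $g_t$, and $n_t(y)$ is the number of points of $\bB_t$ in $[y,\infty)$. The many-to-one formula $\E\langle\bB_t,f\rangle=e^t\int fg_t$ gives
\begin{equation}\label{chernoff}
\E\,n_t(y)\le e^{(1+r^2/2)t-ry},\qquad r\ge0.
\end{equation}

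To obtain uniformity in $\lambda$, we let $\lambda$ depend on $N$ and converge to a limit in $(\sqrt2,\infty)$. The parameters \eqref{def.params} then converge as well, and we suppress their dependence on $N$. Positive constants $C$ and $\eps$ may change from line to line. They do not depend on $N$, on the time and space variables, or on $\bx\in\cS_N$, and all $o(1)$ terms are uniform in $\bx\in\cS_N$. We set
\[
T=\log^2N,
\]
and we fix $q\in(1,2)$ smaller than the limit of $p$. Note that
\begin{equation}\label{gap}
c\lambda=1+p,\qquad a(c-a)=1-\frac1p,\qquad q+\frac pq<1+p.
\end{equation}

\subsection{The removed particles}

We construct both systems on one space by letting each removed particle start an independent free system. Then $\bX_t\subset\bB_t$. Denote the times and positions of the removals by $(t_k,\ell_k)$. Conditionally on the path of $\bX$, the families of the removed particles are independent free systems started at these points. Removals occur at rate $N$ when there are $N$ particles, so for $F\ge0$,
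\begin{equation}\label{compensation}
\E_{\bx}\sum_kF(t_k,\ell_k)=N\int_0^\infty\E_{\bx}F\big(t,\ell(\bX_t)\big)\,dt,\qquad F(t,-\infty):=0.
\end{equation}

\subsection{Weighted probabilities and negligible events}

For events $E_y$ indexed by $y\in\R$, we write
\[
\cI_t[E_y]=Ne^{-c\lambda t}\int_\R\lambda e^{\lambda y}\,\P_{\bx}(E_y)\,dy.
\]
In this notation, $H(t,\bx)=\cI_t[\ell(\bX_t)\ge y]$.

\begin{lem}\label{lem.negligible}
If $E_y\subset\{\max\bB_T\ge y\}$ and $\P_{\bx}(E_y)\le e^{-\eps N}$ for all $y$, then $\cI_T[E_y]=o(\kappa_N)W(\bx)$.
\end{lem}

\begin{proof}
By \eqref{chernoff} with $r=2\lambda$, we also have $\P_{\bx}(E_y)\le e^{CT}W(\bx)^2e^{-2\lambda y}$. Integrating the minimum of the two bounds gives $\cI_T[E_y]\le 2Ne^{CT-\eps N/2}W(\bx)$.
\end{proof}

We use two standard inequalities. Bernstein's inequality \cite{vdG} states that a martingale $m$ starting from $0$, with jumps bounded by $J$ and predictable quadratic variation bounded by $Q$, satisfies $\P(m_t\ge x)\le\exp(-x^2/(2Q+2Jx))$. The von Bahr-Esseen inequality \cite{vBE} states that $\E|\sum\xi_i|^q\le2\sum\E|\xi_i|^q$ for independent centered variables and $1\le q\le2$.

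\section{The free system}\label{sec.free}

In this section we prove the following asymptotic formula. We call a Borel function $\omega:\R\to[0,\infty)$, possibly depending on $N$, \emph{admissible} if it vanishes on $(-\infty,0)$, is bounded uniformly in $N$, and converges pointwise as $N\to\infty$, and if
\[
\hat\omega:=a\int_\R e^{-az}\omega(z)\,dz
\]
has a positive limit.

\begin{prop}\label{prop.free}
Let $\omega$ be admissible. Uniformly over $T'\in[T/2,T]$ and $\bx\in\cS_N$,
\[
\cI_{T'}\Big[\big\langle\bB_{T'},\omega(\cdot-y)\big\rangle\ge N\Big]=\big(1+o(1)\big)\Big(\frac{p\,\hat\omega}{p-1}\Big)^p\kappa_NW(\bx).
\]
\end{prop}

The main contribution comes from rare trajectories. As in \cite{Gol}, we pass to a difference whose expectation is governed by typical ones.

\begin{lem}\label{lem.goldie}
Let $\cG$ be a measurable function of configurations such that $\cG(\bx+y)=e^{\lambda y}\cG(\bx)$ and $0\le\cG(\bx)\le C\langle\bx,1\rangle W(\bx)$. If $\bB'$ is an independent copy of $\bB$, then
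\[
e^{-c\lambda t}\,\E\,\cG(\bB_t)=\cG(\{0\})+\int_0^te^{-c\lambda s}\,\E\big[\cG(\bB_s\cup\bB'_s)-\cG(\bB_s)-\cG(\bB'_s)\big]ds.
\]
\end{lem}

\begin{proof}
Let $j(t)$ be the left-hand side, and let $J(t)=e^{-c\lambda t}\E\,\cG(\bB_t\cup\bB'_t)$. Both are locally bounded. Condition on the time and place of the first branching. The homogeneity of $\cG$ and the identity $c\lambda=1+p$ give
\[
j(t)=e^{-2t}j(0)+\int_0^te^{-2(t-s)}J(s)\,ds.
\]
Hence $j'=J-2j$ almost everywhere.
\end{proof}

\begin{lem}\label{lem.qmoments}
For all $t\ge0$,
\begin{equation}\label{qmoments}
\int_\R e^{\lambda y}\big(\E\,n_t(y)\big)^qdy\le Ce^{(c\lambda-\eps)t},\qquad\int_\R e^{\lambda y}\,\E\big[n_t(y)^q\big]dy\le Ce^{c\lambda t}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{chernoff}, $\E\,n_t(y)\le e^{t-y_+^2/2t}$. The first integral is therefore at most $C(1+\sqrt t)e^{(q+p/q)t}$, and we apply \eqref{gap}.

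For the second, use Lemma \ref{lem.goldie} with $\cG(\bx)=\int e^{\lambda y}\langle\bx,1_{[y,\infty)}\rangle^qdy$. We have $(u+u')^q-u^q-(u')^q\le C(uu')^{q/2}$ for $u,u'\ge0$. By independence, Jensen's inequality and the first estimate, the integrand in that lemma is at most $Ce^{-\eps s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.free}]
Let $\phi:[0,\infty)\to[0,1]$ be Lipschitz, zero on $[0,1/2]$ and not identically zero. Set
\[
\cG(\bx)=\int_\R\lambda e^{\lambda y}\phi\Big(\frac1N\big\langle\bx,\omega(\cdot-y)\big\rangle\Big)dy,\qquad c_\phi=p\int_0^\infty\phi(u)u^{-p-1}du.
\]
We will show that
\begin{equation}\label{free.goal}
Ne^{-c\lambda T'}\E_{\bx}\cG(\bB_{T'})=\big(1+o(1)\big)c_\phi\Big(\frac{p\,\hat\omega}{p-1}\Big)^p\kappa_NW(\bx).
\end{equation}
This suffices, because $1_{[1,\infty)}$ lies between two such functions with $c_\phi$ arbitrarily close to $1$.

Let $D(u,u')=\phi(u+u')-\phi(u)-\phi(u')$. If $u\ge u'$, then $|D(u,u')|\le C\min(u',1)1_{u\ge1/4}$. Consequently, for $\theta>1$,
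\begin{equation}\label{Dbounds}
|D(u,u')|\le C\big(u^{\theta-1}u'+u(u')^{\theta-1}\big),\qquad|D(u,u')|\le C(uu')^{q/2}.
\end{equation}

\medskip\noindent\textit{Step 1: Reduction to one particle.}
Under $\P_{\bx}$, write $\frac1N\langle\bB_{T'},\omega(\cdot-y)\rangle=\sum_iu_i$, where $u_i$ is the contribution of the descendants of $x^i$. There are at most $N$ terms, and they are independent. By telescoping, the second bound in \eqref{Dbounds} and Jensen's inequality,
\[
\E_{\bx}\Big|\phi\Big(\sum_iu_i\Big)-\sum_i\phi(u_i)\Big|\le\sum_i\E_{\bx}\Big|D\Big(u_i,\sum_{j<i}u_j\Big)\Big|\le CN\Big(\sum_j\E_{\bx}u_j\Big)^q\le C\sum_j\big(\E\,n_{T'}(y-x^j)\big)^q.
\]
The first estimate in \eqref{qmoments} now gives
\[
Ne^{-c\lambda T'}\big|\E_{\bx}\cG(\bB_{T'})-W(\bx)\,\E\,\cG(\bB_{T'})\big|\le CNe^{-\eps T'}W(\bx)=o(\kappa_N)W(\bx).
\]
We may thus assume that $\bx=\{0\}$.

\medskip\noindent\textit{Step 2: A change of variables.}
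For large $N$ we have $\cG(\{0\})=0$. Define
\[
Z_t(y)=\sqrt{1+t}\,e^{a(y-ct)}\big\langle\bB_t,\omega(\cdot-y)\big\rangle,\qquad m=\frac{e^{-a(y-ct)}}{N\sqrt{1+t}},
\]
so that $\frac1N\langle\bB_t,\omega(\cdot-y)\rangle=mZ_t(y)$. We apply Lemma \ref{lem.goldie} and use $m$ in place of $y$ as the variable of integration. Since $\lambda=pa$, we obtain
\begin{equation}\label{free.integral}
e^{-c\lambda T'}\E\,\cG(\bB_{T'})=pN^{-p}\int_0^{T'}(1+t)^{-p/2}\int_0^\infty m^{-p-1}\,\E D\big(mZ_t(y),mZ'_t(y)\big)\,dm\,dt,
\end{equation}
where $Z'$ is an independent copy of $Z$. By \eqref{gap}, the variables are related by
\begin{equation}\label{y.formula}
y-at=(c-a)(t-t_N)-\frac1a\log m-\frac1{2a}\log(1+t),\qquad t_N:=\frac p{p-1}\log N.
\end{equation}

Fix a small $\delta>0$, so that $1<p-\delta$ and $p+\delta-1<p$. We use the first bound in \eqref{Dbounds}, with $\theta=p+\delta$ if $m\le1$ and $\theta=p-\delta$ if $m>1$. By independence and Lemma \ref{lem.moments}(1)--(2),
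\[
m^{-p-1}\E|D|\le Cm^{-1}e^{-\delta|\log m|}\exp\Big(-\frac{\eps|y-at|}{\sqrt{1+t}}\Big).
\]
We decrease $\eps$ so that $\eps/a\le\delta/2$, and insert \eqref{y.formula}. With a new $\eps$, this gives
\begin{equation}\label{domination}
m^{-p-1}\E|D|\le Cm^{-1}e^{-\delta|\log m|/2}\exp\Big(-\frac{\eps|t-t_N|}{\sqrt{1+t}}\Big).
\end{equation}

\medskip\noindent\textit{Step 3: Passing to the limit.}
By \eqref{domination}, the times $t\le t_N/2$ contribute $o\big(N^{-p}t_N^{(1-p)/2}\big)$ to \eqref{free.integral}. For the remaining times, write $t=t_N+\sigma\sqrt{t_N}$. Then $(1+t)^{-p/2}\le Ct_N^{-p/2}$, and the last factor in \eqref{domination} is at most $\exp(-\eps|\sigma|/\sqrt{1+|\sigma|})$. So dominated convergence applies in the variables $(\sigma,m)$, whose range increases to $\R\times(0,\infty)$.

For fixed $(\sigma,m)$, formula \eqref{y.formula} shows that $(y-at)/\sqrt t-(c-a)\sigma\to0$. By Lemma \ref{lem.moments}(3), $Z_t(y)-\gamma(\sigma)M\to0$ in $L^1$, where
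\[
\gamma(\sigma)=\frac{\hat\omega}a\,g_1\big((c-a)\sigma\big).
\]
Since $p\int_0^\infty m^{-p-1}\phi(mx)\,dm=c_\phi x^p$, Fubini's theorem, justified by \eqref{Dbounds}, gives
\[
p\int_0^\infty m^{-p-1}\,\E D(m\gamma M,m\gamma M')\,dm=c_\phi K\gamma^p.
\]
Integrating in $\sigma$, we conclude that
\[
Ne^{-c\lambda T'}\E\,\cG(\bB_{T'})=\big(1+o(1)\big)\,c_\phi\,\hat\omega^p\,\frac{K\,N^{1-p}(2\pi t_N)^{(1-p)/2}}{a^p\sqrt p\,(c-a)}.
\]
Finally, $a^{-p}=(p/2)^{p/2}$ and $\sqrt p\,(c-a)=(p-1)/\sqrt2$. The last fraction is therefore equal to $(\frac p{p-1})^p\kappa_N$, which proves \eqref{free.goal}.
\end{proof}

\section{The barriers and the error term}\label{sec.barriers}

We now transfer Proposition \ref{prop.free} to the function $H$ defined in \eqref{duhamel}.

\subsection{The upper bound}

\begin{prop}\label{prop.upper}
Uniformly over $\bx\in\cS_N$, we have $H(T,\bx)\le(1+o(1))\kappa_NW(\bx)$.
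\end{prop}

We begin by constructing the barrier. Fix $\delta\in(0,1)$ and a smooth probability density $\zeta_0$ with compact support in $(0,\delta)$. Let $\zeta$ solve
\[
\partial_s\zeta=\tfrac12\zeta''-c\zeta'+\zeta\quad\text{for }s,z>0,\qquad\zeta_s(0)=0.
\]
Explicitly,
\[
\zeta_s(z)=e^{(1-c^2/2)s}\int_0^\infty e^{c(z-z')}\big(g_s(z-z')-g_s(z+z')\big)\zeta_0(z')\,dz'.
\]
Thus $\zeta$ is non-negative, smooth up to the boundary and continuous in $c$, and it has Gaussian decay in $z$. Set
\[
\omega_s(z)=\int_0^{z_+}\zeta_s,\qquad b_s=\frac12\int_0^s\zeta_r'(0)\,dr,\qquad\Phi^y(s,\bx)=\frac1N\big\langle\bx,\omega_s(\cdot-y+cs)\big\rangle+b_s.
\]
For $s$ in a bounded interval, $\omega_s$ is bounded and $C^1$. Its first two derivatives are bounded, and the second is continuous away from $z=0$. This is enough for It\^o's formula.

\begin{lem}\label{lem.barrier}
The following properties hold:
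\begin{enumerate}
\item $(\partial_s-\cL)\Phi^y\ge0$ on $(0,\infty)\times\cS_N$, away from the lines $x^i=y-cs$.
\item $\Phi^y(0,\bx)=1$ if $\ell(\bx)\ge y+\delta$.
\item There is $S$, independent of $N$, such that $\omega_S$ is admissible and, for large $N$,
\[
1-b_S\ge\eps,\qquad\frac{\hat\omega_S}{1-b_S}\le(1+\delta)\frac{p-1}p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Integrating the equation for $\zeta$ in $z$, we find
\[
\partial_s\omega-\big(\tfrac12\omega''-c\omega'+\omega\big)=-\dot b_s1_{z>0},\qquad\dot b_s=\tfrac12\zeta_s'(0)\ge0.
\]
By \eqref{gen.linear}, it follows that
\[
(\partial_s-\cL)\Phi^y=\dot b_s\Big(1-\frac1N\#\{i:x^i>y-cs\}\Big)+\omega_s\big(\ell(\bx)-y+cs\big).
\]
Both terms are non-negative on $\cS_N$, which proves (1). Property (2) holds because $\omega_0=1$ on $[\delta,\infty)$.

For (3), integration by parts gives
\[
\frac d{ds}\int_0^\infty e^{-rz}\zeta_s\,dz=\Big(1+\frac{r^2}2-cr\Big)\int_0^\infty e^{-rz}\zeta_s\,dz-\dot b_s.
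\]
Taking $r=c>\sqrt2$ shows that $\int e^{-cz}\zeta_s\to0$ exponentially fast, and hence so does $\int e^{-\lambda z}\zeta_s$. Taking $r=\lambda$ then shows that $b_s\to\int e^{-\lambda z}\zeta_0<1$. Taking $r=a$ gives $\hat\omega_s=\int e^{-az}\zeta_s=\int e^{-az}\zeta_0-b_s$. Therefore
\[
\lim_{s\to\infty}\frac{\hat\omega_s}{1-b_s}=1-\frac{\int(1-e^{-az})\zeta_0}{\int(1-e^{-\lambda z})\zeta_0}\le1-\frac a\lambda=\frac{p-1}p,
\]
where the inequality follows from the concavity of $r\mapsto1-e^{-rz}$. The convergence is locally uniform in $\lambda$, so any sufficiently large $S$ works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.upper}]
By Lemma \ref{lem.barrier}(1) and It\^o's formula,
\[
\Phi^y(0,\bX_T)\le\Phi^y(S,\bX_{T-S})+m^y,
\]
where $m^y$ is the increment of a martingale over $[T-S,T]$. There are at most $N$ particles, and branching occurs at rate at most $N$. Hence the jumps and the predictable quadratic variation of this martingale are at most $C/N$. By Bernstein's inequality, the events
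\[
E_y=\{\ell(\bX_T)\ge y+\delta\}\cap\{m^y\ge\delta(1-b_S)\}
\]
satisfy the assumptions of Lemma \ref{lem.negligible}.

Let $\omega=\omega_S/((1-\delta)(1-b_S))$. Lemma \ref{lem.barrier}(2) and the inclusion $\bX_{T-S}\subset\bB_{T-S}$ give
\[
\{\ell(\bX_T)\ge y+\delta\}\subset E_y\cup\Big\{\big\langle\bB_{T-S},\omega(\cdot-y+cS)\big\rangle\ge N\Big\}.
\]
Translating $y$ by $cS$ turns $\cI_T$ into $\cI_{T-S}$. By Proposition \ref{prop.free} and Lemma \ref{lem.barrier}(3),
\[
H(T,\bx)=e^{\lambda\delta}\,\cI_T[\ell(\bX_T)\ge y+\delta]\le\big(1+o(1)\big)e^{\lambda\delta}\Big(\frac{1+\delta}{1-\delta}\Big)^p\kappa_NW(\bx).
\]
Since $\delta$ is arbitrary, the result follows.
\end{proof}

\subsection{The lower bound}

Here an estimate averaged in time is sufficient.

\begin{prop}\label{prop.lower}
Let $\delta>0$. For all large $N$ there is a probability density $\nu$ on $[0,T]$ such that
\[
\int_0^T\nu(s)H(T-s,\bx)\,ds\ge(1-\delta)\kappa_NW(\bx)\qquad\text{for all }\bx\in\cS_N.
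\]
\end{prop}

Consider a particle removed at position $\ell$ at time $T-s$. Its expected number of descendants in $[y,\infty)$ at time $T$ is $k_s(\ell+cs-y)$, where
\[
k_s(z)=e^s\int_{cs-z}^\infty g_s.
\]
We bound $k_s$ by its tangent line in the variable $e^{\lambda z}$. Fix $z_0$, independent of $N$, with $z_0\ge c+1$ and $z_0\ge c/(\lambda-c)^2$. Set
\[
A=e^{az_0},\qquad\beta(s)=\frac{k_s'(z_0)}\lambda,\qquad\alpha(s)=k_s(z_0)-\beta(s).
\]

\begin{lem}\label{lem.tangent}
For all $s>0$ and $z\in\R$, we have $0\le\alpha(s)\le A$ and
\begin{equation}\label{tangent}
k_s(z)\le\alpha(s)+\beta(s)e^{\lambda(z-z_0)}.
\end{equation}
Moreover, $\int_0^\infty\alpha=A-1$ and $\int_0^\infty\beta=A/(p-1)$.
\end{lem}

\begin{proof}
By \eqref{chernoff} with $r=a$, we have $\alpha(s)\le k_s(z_0)\le A$. To see that $\alpha\ge0$, we must check that $k_s'(z_0)/k_s(z_0)\le\lambda$. If $cs\ge z_0$, the bound $g_1(x)\le(1+x)\int_x^\infty g_1$, valid for $x\ge0$, shows that this ratio is at most $c+s^{-1/2}\le c+\sqrt{c/z_0}\le\lambda$. If $cs<z_0$, the ratio is at most $2g_s(z_0-cs)$. This is less than $1$ when $s\ge1$. It is also less than $1$ when $s\le1$, because then $z_0-cs\ge1$.

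Let $F(z)$ be the right-hand side of \eqref{tangent} minus the left-hand side. Then $F(z_0)=0$, $F(-\infty)=\alpha(s)\ge0$, and
\[
e^{-\lambda z}F'(z)=e^{-\lambda z_0}k_s'(z_0)-e^{-\lambda z}k_s'(z).
\]
The function $e^{-\lambda z}k_s'(z)$ is a multiple of a Gaussian density centered at $(c-\lambda)s<z_0$. So $F$ first increases, then decreases until $z_0$, and then increases. Hence $F\ge0$.

Finally, recall that $\int_0^\infty e^{-\mu^2s/2}g_s(z)\,ds=e^{-\mu|z|}/\mu$. Since $\sqrt{c^2-2}=c-a=\lambda-c$, we get
\[
\int_0^\infty k_s'(z)\,ds=\frac{\min(e^{az},e^{\lambda z})}{c-a}.
\]
By \eqref{gap}, this gives $\int\beta=A/(p-1)$. Integrating over $z\le z_0$ gives $\int k_s(z_0)\,ds=\frac p{p-1}A-1$, and the value of $\int\alpha$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.lower}]
All sums below are over the removals up to time $T$, and we write $s_k=T-t_k$. Let $\Gamma(y)$ be the number of descendants of removed particles that lie in $[y,\infty)$ at time $T$. Then $n_T(y)\le N+\Gamma(y)$. By Lemma \ref{lem.tangent},
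\[
\E_{\bx}[\Gamma(y)\,|\,\bX]\le\sum_k\alpha(s_k)+A^{-p}e^{-\lambda y}\Sigma,\qquad\Sigma:=\sum_k\beta(s_k)e^{\lambda(\ell_k+cs_k)}.
\]
Fix a small $\eta>0$, and let $E_y=\{n_T(y)\ge\frac p{p-1}AN\}$. On $E_y$, at least one of the following events occurs:
\begin{align*}
E^1&=\Big\{\sum_k\alpha(s_k)\ge(A-1+\eta)N\Big\},\\
E^2_y&=\Big\{\Gamma(y)-\E_{\bx}[\Gamma(y)\,|\,\bX]\ge\eta N\Big\},\\
E^3_y&=\Big\{A^{-p}e^{-\lambda y}\Sigma\ge\Big(\frac A{p-1}-2\eta\Big)N\Big\}.
\end{align*}

\medskip\noindent\textit{Step 1: The two error terms.}
Removals occur at rate at most $N$, and $\alpha$ is bounded with integral $A-1$. Bernstein's inequality gives $\P_{\bx}(E^1)\le e^{-\eps N}$. By Lemma \ref{lem.negligible},
\[
\cI_T[E_y\cap E^1]=o(\kappa_N)W(\bx).
\]
Conditionally on $\bX$, the variable $\Gamma(y)$ is a sum of independent terms, distributed as $n_{s_k}(y-\ell_k)$ under $\P$. We apply the inequalities of Markov and von Bahr-Esseen, and integrate in $y$ using the second estimate in \eqref{qmoments}. Together with \eqref{compensation}, this gives
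\[
\cI_T[E^2_y]\le CNe^{-c\lambda T}(\eta N)^{-q}\,\E_{\bx}\sum_ke^{\lambda(\ell_k+cs_k)}=C\eta^{-q}N^{1-q}\int_0^TH(T-s,\bx)\,ds.
\]

\medskip\noindent\textit{Step 2: The main term.}
The event $E_y^3$ is an upper bound on $e^{\lambda y}$, so the integral in $y$ is explicit. By \eqref{compensation},
\[
\cI_T[E^3_y]=\frac{A^{-p}e^{-c\lambda T}\E_{\bx}\Sigma}{A/(p-1)-2\eta}=\frac{A^{-p}}{A/(p-1)-2\eta}\int_0^T\beta(s)H(T-s,\bx)\,ds.
\]
On the other hand, Proposition \ref{prop.free} with $\omega=\frac{p-1}{pA}1_{[0,\infty)}$ gives
\[
\cI_T[E_y]=\big(1+o(1)\big)A^{-p}\kappa_NW(\bx).
\]

\medskip\noindent\textit{Step 3: Conclusion.}
Combining these estimates, we obtain
\[
\big(1-o(1)\big)\kappa_NW(\bx)\le\int_0^T\bigg(\frac{\beta(s)}{A/(p-1)-2\eta}+C\eta^{-q}N^{1-q}\bigg)H(T-s,\bx)\,ds.
\]
By Lemma \ref{lem.tangent}, the weight in parentheses has total mass at most $1+C\eta+o(1)$ on $[0,T]$. We normalize it and take $\eta$ small.
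\end{proof}

\section{Proofs of the main results}\label{sec.conv}

We first prove the uniform-in-time estimate. We then deduce from it the asymptotics of the rate function and of the tail probability.

\subsection{The uniform in time estimate}

\begin{proof}[Proof of Theorem \ref{thm.uniform}]
By compactness, it suffices to treat a convergent sequence of values of $\lambda$, as in Section \ref{sec.prelim}. Let
\[
w(t)=e^{-c\lambda t}\,\E W(\bX_t)>0,\qquad h(t)=H(t,\{0\}).
\]
By \eqref{duhamel}, $w(0)=1$ and $w'=-h\le0$. The Markov property gives $h(t+s)=e^{-c\lambda t}\E H(s,\bX_t)$. Fix $\delta\in(0,1)$. For large $N$, Propositions \ref{prop.upper} and \ref{prop.lower} imply that
\begin{equation}\label{delay}
h(t+T)\le(1+\delta)\kappa_Nw(t),\qquad\int_0^T\nu(s)h(t+T-s)\,ds\ge(1-\delta)\kappa_Nw(t)
\end{equation}
for all $t\ge0$. Also, $\ell(\bX_t)\ge y$ implies $n_t(y)\ge N$. So \eqref{qmoments} gives $h\le CN^{1-q}$, and in particular $w(T)=1-o(1)$.

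For the upper bound, set $\bar w(t)=\int_0^T\nu(s)w(t+T-s)\,ds$. Then $w(t+T)\le\bar w(t)\le w(t)$, and \eqref{delay} gives $\bar w'\le-(1-\delta)\kappa_N\bar w$. Hence
\[
w(t+T)\le e^{-(1-\delta)\kappa_Nt},\qquad t\ge0.
\]

For the lower bound, we claim that $w(t-T)<(1+\delta)w(t)$ for all $t\ge T$ when $N$ is large. This is true at $t=T$. Suppose that it first fails at $t_0$. Then $h/w\le4\kappa_N$ on $[T,t_0]$ by \eqref{delay}, while $h/w\le CN^{1-q}$ on $[0,T]$. It follows that
\[
\log(1+\delta)=\int_{t_0-T}^{t_0}\frac hw\le CT\big(\kappa_N+N^{1-q}\big),
\]
which is false for large $N$. This proves the claim. We deduce that $h\le(1+\delta)^2\kappa_Nw$ on $[T,\infty)$, and hence
\[
w(t+T)\ge w(T)e^{-(1+\delta)^2\kappa_Nt},\qquad t\ge0.
\]
Since $\kappa_NT\to0$ and $\delta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The rate function}

The next lemma is standard. The coupling in its proof is that of \cite{BG}, and superadditivity was used for this purpose in \cite{DS}.

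\begin{lem}\label{lem.duality}
The limit \eqref{def.psi} exists for every $v\in\R$, and $\psi_N$ is finite and convex. For $\lambda>0$,
\[
\psi_N^*(\lambda):=\sup_{v\in\R}\big(\lambda v-\psi_N(v)\big)=\lim_{t\to\infty}\frac1t\log\E\langle\bX_t,e^{\lambda\,\cdot}\rangle.
\]
\end{lem}

\begin{proof}
Complete each configuration to $N$ points by adding points at $-\infty$, and sort it. Two systems can be coupled by giving the same Brownian increments and branching clocks to particles of equal rank, and sorting again at each branching time. This coupling preserves the coordinatewise order. Keeping only the rightmost particle at time $t$, we obtain
\[
\P(\max\bX_{t+s}\ge x+y)\ge\P(\max\bX_t\ge x)\,\P(\max\bX_s\ge y).
\]
The event that no branching occurs gives $\P(\max\bX_t\ge vt)\ge e^{-t}\int_{vt}^\infty g_t$. By Fekete's lemma, $\psi_N(v)$ exists and is finite, and $\P(\max\bX_t\ge vt)\le e^{-t\psi_N(v)}$. The same display gives convexity. Note that $\psi_N\ge0$, and that $\psi_N(v)\ge v_+^2/2-1$ by \eqref{chernoff}.

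For $t\ge1$ and any $v$, we now have
\[
e^{\lambda vt}\,\P(\max\bX_t\ge vt)\le\E e^{\lambda\max\bX_t}\le\lambda t\int_\R e^{t(\lambda u-\psi_N(u))}du\le\lambda t\,e^{(t-1)\psi_N^*(\lambda)}\int_\R e^{\lambda u-\psi_N(u)}du,
\]
and the last integral is finite. It remains to observe that $\langle\bX_t,e^{\lambda\,\cdot}\rangle$ lies between $e^{\lambda\max\bX_t}$ and $Ne^{\lambda\max\bX_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
Let $I\subset(\sqrt2,\infty)$ be a compact interval with $v$ in its interior. By Theorem \ref{thm.uniform} and Lemma \ref{lem.duality}, uniformly over $\lambda\in I$,
\begin{equation}\label{legendre}
\lambda v-\psi_N^*(\lambda)=\frac{v^2}2-1-\frac{(\lambda-v)^2}2+\big(1+o(1)\big)\kappa_N(\lambda).
\end{equation}
Since $\sup_I\kappa_N\le N^{-\eps}$, the maximum over $I$ is attained at a point $\lambda_N$ with $|\lambda_N-v|\le CN^{-\eps/2}$. The left-hand side of \eqref{legendre} is concave in $\lambda$, so this interior maximum is global. By convex duality, it equals $\psi_N(v)$. Evaluating \eqref{legendre} at $v$ and at $\lambda_N$, we find
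\[
\big(1-o(1)\big)\kappa_N(v)\le\psi_N(v)-\Big(\frac{v^2}2-1\Big)\le\big(1+o(1)\big)\kappa_N(\lambda_N).
\]
Finally, $\kappa_N(\lambda_N)/\kappa_N(v)\to1$, because $K$ is continuous and $|\lambda_N-v|\log N\to0$.
\end{proof}

\subsection{The tail probability}

\begin{proof}[Proof of Corollary \ref{cor.ratio}]
We take $\lambda=v$ throughout, and write $u(s,y)=\P(\max\bB_s\ge y)$.

\medskip\noindent\textit{Step 1: The free system.}
We need the asymptotics of \cite{CR} in a uniform form. The function $u$ solves $\partial_su=\frac12u''+u-u^2$ with initial condition $1_{(-\infty,0]}$. Therefore
\[
\rho(s,z)=e^{(p-1)s+vz}u(s,vs+z)
\]
solves the heat equation with initial condition $e^{vz}1_{z\le0}$ and a non-negative absorption term. At time $s$, this term has total mass $e^{-c\lambda s}\int e^{vy}u^2\,dy$. Since $u^2\le(\E\,n_s)^q$, the mass is at most $Ce^{-\eps s}$ by \eqref{qmoments}. Duhamel's formula then gives
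\begin{equation}\label{rho}
\rho(s,z)\le Cs^{-1/2},\qquad\lim_{s\to\infty}\sup_z\Big|\sqrt{2\pi s}\,\rho(s,z)-\rho_\infty e^{-z^2/2s}\Big|=0,
\end{equation}
where $\rho_\infty=\lim_s\int\rho(s,z)\,dz$. By H\"older's inequality,
\[
\frac{e^{c\lambda s}}v=\int e^{vy}\,\E\,n_s(y)\,dy\le\Big(\int e^{vy}\,\E[n_s(y)^q]\,dy\Big)^{1/q}\Big(\int e^{vy}u(s,y)\,dy\Big)^{1-1/q}.
\]
Thus \eqref{qmoments} shows that $\rho_\infty>0$. In particular, $u(t,vt)\sim\rho_\infty(2\pi t)^{-1/2}e^{-(p-1)t}$.

\medskip\noindent\textit{Step 2: Stopping the selection.}
Fix $\delta\in(0,1)$, and let $t_1=(1-\delta)t$. Let $P$ be the probability that some particle of $\bX_{t_1}$ has a descendant of the free system in $[vt,\infty)$ at time $t$. If this happens but $\max\bX_t<vt$, then that descendant comes from a particle removed after time $t_1$. By \eqref{compensation}, \eqref{rho} and the first inequality in \eqref{delay},
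\[
0\le P-\P(\max\bX_t\ge vt)\le Ce^{-(p-1)t}\int_{t_1}^t\frac{h(s)}{\sqrt{t-s}}\,ds\le C\sqrt\delta\;u(t,vt).
\]
In the last step we used that $\kappa_Nt$ is bounded.

Write $u_i=u(\delta t,vt-X^i_{t_1})$, where $X^i_{t_1}$ are the points of $\bX_{t_1}$. Then $P=\E[1-\prod_i(1-u_i)]$. By \eqref{chernoff} with $r=v/q$,
\[
0\le\E\sum_iu_i-P\le\E\Big(\sum_iu_i\Big)^q\le N^{q-1}\E\sum_iu_i^q\le N^{q-1}e^{-(p-1)t-(1+p-q-p/q)\delta t}.
\]
By \eqref{gap}, and since $t$ grows like a power of $N$, this is $o(u(t,vt))$.

\medskip\noindent\textit{Step 3: Conclusion.}
Define a finite measure $\mu_N$ by
\[
\int f\,d\mu_N=e^{-c\lambda t_1}\,\E\sum_ie^{vX^i_{t_1}}f\Big(\frac{X^i_{t_1}-vt_1}{\sqrt t}\Big).
\]
With this notation,
\[
\E\sum_iu_i=e^{-(p-1)t}\int\rho(\delta t,-\xi\sqrt t)\,\mu_N(d\xi).
\]
For each $\theta\in\R$, we have $\kappa_N(v+\theta/\sqrt t)/\kappa_N(v)\to1$. Theorem \ref{thm.uniform}, applied with the exponent $v+\theta/\sqrt t$, gives
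\[
\int e^{\theta\xi}\mu_N(d\xi)\to e^{-(1-\delta)\tau}e^{(1-\delta)\theta^2/2}.
\]
Hence $\mu_N$ converges weakly to $e^{-(1-\delta)\tau}g_{1-\delta}(\xi)\,d\xi$. Since $\int e^{-\xi^2/2\delta}g_{1-\delta}(\xi)\,d\xi=\sqrt\delta$, it follows from \eqref{rho} that
\[
\frac{\E\sum_iu_i}{u(t,vt)}\to e^{-(1-\delta)\tau}.
\]
We combine this with Step 2 and send $\delta\to0$.
\end{proof}

\appendix

\section{Moment estimates for the free system}

We prove here the estimates used in Section \ref{sec.free}. They are a quantitative form of the local limit theorem in \cite{Big}. Let $\omega$ be admissible, and recall that
\[
Z_t(y)=\sqrt{1+t}\,e^{a(y-ct)}\big\langle\bB_t,\omega(\cdot-y)\big\rangle.
\]

\begin{lem}\label{lem.moments}
Fix $r>1$ smaller than the limit of $p$. Then:
\begin{enumerate}
\item $\E Z_t(y)\le C\exp\big(-\eps|y-at|/\sqrt{1+t}\big)$.
\item $\|Z_t(y)\|_{L^r}\le C$, and $\|M-M_j\|_{L^r}\le Ce^{-\eps j}$ for all integers $j\ge0$.
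\item If $t\to\infty$ and $(y-at)/\sqrt t\to\xi$ as $N\to\infty$, then $Z_t(y)-\frac{\hat\omega}ag_1(\xi)M\to0$ in $L^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\chi(z)=e^{-az}\omega(z)$ and $\chi_s(z)=\int\chi(z+as+z')g_s(z')\,dz'$. We have
\[
\chi(z)\le Ce^{-a|z|},\qquad\int\chi=\frac{\hat\omega}a,\qquad\|\chi_s\|_\infty\le C(1+s)^{-1/2}.
\]
Give the particle $x^i$ of $\bB_k$ the weight $w_i(k)=e^{a(x^i-ck)}$, and let $(\cF_k)$ be the natural filtration. The many-to-one formula gives, for $k\le t$,
\begin{equation}\label{condexp}
\E[Z_t(y)\,|\,\cF_k]=\sqrt{1+t}\,\sum_iw_i(k)\chi_{t-k}(x^i-y).
\end{equation}

For (1), take $k=0$, so that $\E Z_t(y)=\sqrt{1+t}\int\chi(z)g_t(y-at+z)\,dz$. If $t\ge1$, we use
\[
g_t(y-at+z)\le Ct^{-1/2}e^{-\eps|y-at|/\sqrt t}e^{\eps|z|}
\]
with $\eps<a$. If $t\le1$, the bound on $\chi$ gives $\E Z_t(y)\le Ce^{-a|y-at|}$.

For (2), let $k<t$ be an integer, and let $\Delta_k$ be the increment of the martingale \eqref{condexp} between the times $k$ and $(k+1)\wedge t$. Conditionally on $\cF_k$, it is a sum of independent centered terms, one for each particle. The variables $M_s$, $s\le1$, are bounded in $L^r$, because the population size is geometric and the displacements are Gaussian. So the $i$-th term has conditional $L^r$ norm at most
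\[
Cw_i(k)\sqrt{\frac{1+t}{1+t-k}}\le Cw_i(k)\sqrt{1+k}.
\]
Write $|\cdot|_r$ for the $\ell^r$ norm of a vector. The Marcinkiewicz-Zygmund inequality and interpolation give, for some $\vartheta\in(0,1]$,
\[
\E\big[|\Delta_k|^r\,\big|\,\cF_k\big]^{1/r}\le C\sqrt{1+k}\;|w(k)|_{r\wedge2}\le C\sqrt{1+k}\;|w(k)|_1^{1-\vartheta}|w(k)|_r^\vartheta.
\]
Now $|w(k)|_1=M_k$, and $\E|w(k)|_r^r=e^{-k(r-1)(1-r/p)}$ by the many-to-one formula. By H\"older's inequality,
\[
\|\Delta_k\|_{L^r}\le Ce^{-\eps k}\|M_k\|_{L^r}^{1-\vartheta}.
\]
The same argument, with $\chi$ replaced by $1$ and without the factor $\sqrt{1+t}$, gives $\|M_{k+1}-M_k\|_{L^r}\le Ce^{-\eps k}(1+\|M_k\|_{L^r})$. Thus $M_k$ is bounded in $L^r$ and converges exponentially fast. Summing the bounds on $\Delta_k$, we obtain, for integers $j\le t$,
\begin{equation}\label{tailsum}
\big\|Z_t(y)-\E[Z_t(y)\,|\,\cF_j]\big\|_{L^r}\le Ce^{-\eps j}.
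\end{equation}
Taking $j=0$ and using (1) completes the proof of (2).

For (3), fix $j$. By dominated convergence, $\sqrt{1+t}\,\chi_{t-j}(x-y)-\frac{\hat\omega}ag_1(\xi)\to0$ for each $x$, and this expression is uniformly bounded. So \eqref{condexp} gives $\E[Z_t(y)\,|\,\cF_j]-\frac{\hat\omega}ag_1(\xi)M_j\to0$ in $L^1$. We conclude by \eqref{tailsum} and (2), letting $j\to\infty$.
\end{proof}

\begin{rmk}\label{rmk.K}
Lemma \ref{lem.moments}(2) shows that $\E M=1$. Its constants are locally uniform in $\lambda$, and each $M_j$ is continuous in $\lambda$, so $M$ depends continuously on $\lambda$ in probability. For $u,u'>0$,
\[
0<(u+u')^p-u^p-(u')^p\le C\big(u^{p-1}u'+u(u')^{p-1}\big).
\]
By independence, the variable in the definition of $K$ is therefore bounded in $L^{1+\eps}$, locally uniformly in $\lambda$. It follows that $K$ is positive, finite and continuous.
\end{rmk}

\end{document}
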